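\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\phib}{\overline{\phi}}
\newcommand{\kt}{\tilde{k}}
\newcommand{\at}{\tilde{a}}
\newcommand{\Acal}{\mathcal{A}}
\newcommand{\Kcal}{\mathcal{K}}
\newcommand{\Ncal}{\mathcal{N}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\rr}{\mathbf{r}}
\newcommand{\lv}{\mathbf{l}}
\newcommand{\vv}{\mathbf{v}}
\DeclareMathOperator{\Cov}{Cov}

\title{Hyperbolicity of the conduit Whitham equations at arbitrary amplitude}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The type of the Whitham modulation equations for viscous fluid conduit waves is studied without a restriction on amplitude. Weakly nonlinear, unit-mean waves are known to become modulationally unstable when the wavenumber $\kt$ exceeds $\sqrt3$. It is proved that this threshold is exact for the fully nonlinear problem: every wave with $\kt\le\sqrt3$ has strictly hyperbolic Whitham equations. The proof uses an invariant cone for the modulation matrix and requires no explicit formula for the waves. Above the threshold, waves of sufficiently large amplitude are again strictly hyperbolic, and the height of the elliptic region is asymptotic to $2\sqrt{(\ln\kt)/\pi}$ as $\kt\to\infty$. At small wavenumber, all three characteristic fields are shown to be genuinely nonlinear. This settles a question raised by Maiden and Hoefer.
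\end{abstract}

\section{Introduction}

The slow evolution of a nonlinear wavetrain is governed by Whitham's quasi-linear modulation equations \cite{Whitham}. Complex characteristic velocities signal modulational instability, while strict hyperbolicity and genuine nonlinearity underlie the construction of dispersive shock waves (DSWs). For the Korteweg--de Vries (KdV) equation, both properties can be proved from the Riemann invariants \cite{Levermore}. For non-integrable equations, the usual approach is asymptotic analysis near the harmonic and soliton limits, and numerical computation in between.

This paper treats waves of all amplitudes for the conduit equation
\begin{equation}\label{eq:conduit}
 A_t+(A^2)_z-\big(A^2(A^{-1}A_t)_z\big)_z=0 .
\end{equation}
Here $A>0$ is the cross-sectional area of a column of buoyant fluid inside a much more viscous one \cite{OC,SSW}. The equation has no known Hamiltonian structure, and its profile equation contains a logarithm, so elliptic function methods do not apply.

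\subsection{Background on conduit wave modulations}

Both DSWs \cite{DSW} and periodic wavetrains \cite{Mao} have been generated in laboratory conduits. Consider a periodic wave $\phi$ with wavenumber $k$, crest-to-trough amplitude $a$ and mean $\phib$. By scaling, the type of its Whitham equations depends only on
\[
 \kt=k\,\phib^{1/2},\qquad \at=a/\phib .
\]
Maiden and Hoefer \cite{MH} showed that the characteristic velocities at zero amplitude are $2\phib$ and the linear group velocity, the latter counted twice. For small $\at>0$ the double velocity splits into a real pair if $\kt<\sqrt3$ and a complex pair if $\kt>\sqrt3$. They computed the elliptic region numerically for $\kt,\at\le4$. At small $\kt$ two computed velocities nearly coincide, and they left open whether strict hyperbolicity or genuine nonlinearity fails there.

Johnson and Perkins \cite[Theorem 3.1]{JP} proved that a wave with non-real characteristic velocities is spectrally unstable, provided nearby waves are parameterized by the wavenumber and the two conserved quantities. They also analyzed small amplitude waves. The zero wavenumber limit of the modulation equations was used in \cite{SolHyd}, and a hyperbolic approximation of \eqref{eq:conduit} was developed in \cite{GNS}. For Hamiltonian equations, Benzoni-Gavage, Mietka and Rodrigues \cite{BMR} described the eigenfields near both limits, including the exponentially small splitting of velocities near solitons. Strict hyperbolicity at all amplitudes was obtained in \cite{TGS} for the Serre--Green--Naghdi equations, whose waves are elliptic functions. To the author's knowledge, the type of the conduit Whitham equations at finite amplitude has so far been determined only numerically.

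\subsection{Main results}

Let $c$ be the speed of the wave and $q$ the volume flux in the frame moving with it; see \eqref{eq:profile}. The characteristic velocities are denoted by $\lambda_1,\lambda_2,\lambda_3$.

\begin{theorem}\label{thm:main}
For every periodic wave with $\kt\le\sqrt3$, and for every periodic wave with $q\le0$, the Whitham equations are strictly hyperbolic, with
\[
 \lambda_1<\lambda_2<c<\lambda_3 .
\]
\end{theorem}

By the small amplitude result quoted above, $\sqrt3$ cannot be increased. The next theorem locates the elliptic region beyond this threshold.

\begin{theorem}\label{thm:height}
Let $a_*(\kt)=2\sqrt{(\ln\kt)/\pi}$. For each $\varrho\in(0,1)$ there are constants $a_\varrho,k_\varrho$ such that the Whitham equations are
\begin{enumerate}
\item[(i)] strictly hyperbolic if $\kt>\sqrt3$ and $\at\ge\max\{a_\varrho,(1+\varrho)a_*(\kt)\}$;
\item[(ii)] elliptic if $\kt\ge k_\varrho$ and $0<\at\le(1-\varrho)a_*(\kt)$.
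\end{enumerate}
\end{theorem}

Lemma \ref{lem:det} verifies the hypothesis of \cite{JP}, so the waves in (ii) are spectrally unstable.

\begin{theorem}\label{thm:gn}
For each compact interval $I\subset(0,\infty)$ there is $k_0>0$ such that all three characteristic fields are genuinely nonlinear when $\at\in I$ and $\kt<k_0$. In this range, $(\lambda_3-\lambda_2)/\phib$ is bounded above and below by positive multiples of
\[
 \kt^{-1}\exp\Big(-\frac{\pi}{\kt}\sqrt{1-2\phib/c}\,\Big).
\]
\end{theorem}

\subsection{Outline of this work}

Section \ref{sec:waves} describes the periodic waves and a convexity formula for derivatives of their averages. In Sec.~\ref{sec:whitham}, hyperbolicity is reduced to a single inequality and the three theorems are proved. Section \ref{sec:discussion} discusses consequences and remaining questions. Two longer arguments are given in the appendices. No numerical computation is used.

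\section{Periodic traveling wave solutions}\label{sec:waves}

With $u=\ln A$, the two conservation laws used in \cite{MH} are
\begin{equation}\label{eq:laws}
 A_t+\big(A^2(1-u_{zt})\big)_z=0,\qquad (A^{-1}+u_z^2)_t+(u_{zt}-2u)_z=0 .
\end{equation}
For $A=\phi(\xi)$, $\xi=z-ct$, write $u=\ln\phi$ and $w=1/\phi$. Two integrations give
\begin{equation}\label{eq:profile}
 cu''=-(1-cw-qw^2),\qquad cu'^2=F:=E-2u-2cw-qw^2 ,
\end{equation}
with constants $q,E$. The fluxes in \eqref{eq:laws} then equal $c\phi+q$ and $c(w+u'^2)+1-E$.

A center exists only if $c>0$ and $c^2+4q>0$. The symmetry $(A,z,t)\mapsto(\sigma A,\sigma^{1/2}z,\sigma^{-1/2}t)$ preserves $\kt$, $\at$ and the sign of $q$. We therefore evaluate all quantities at $c=1$, after any differentiation in $c$. Then $F=E-2V(u)$, where
\[
 V=u+w+\tfrac q2w^2,\qquad V'=(1-\phi_+w)(1-\phi_-w),\qquad \phi_\pm=\tfrac12\big(1\pm\sqrt{1+4q}\big).
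\]
The center is $\phi_+$. For $q\ge0$, all other orbits are periodic. For $-\frac14<q<0$, the periodic orbits fill the homoclinic loop of the saddle $\phi_-$. The set of admissible $(q,E)$ is connected.

Let $\phi_1<\phi_2$ be the trough and crest, $L=2\pi/k$ the period, and $\av{\cdot}$ the average in $\xi$. Define
\[
 M=L\phib,\qquad K=\av{u'^2},\qquad Q=L\big(\av w+K\big).
\]

\subsection{Derivatives of averages}

Period integrals can be written as $\oint g\,\rmd\xi=\sqrt c\oint gF^{-1/2}\rmd u$, on a complex contour around $[\ln\phi_1,\ln\phi_2]$. Their parameter derivatives involve
\[
 J[g]=-\frac1L\oint gF^{-3/2}\,\rmd u,\qquad J_j=J[w^j],
\]
for $g$ analytic near that interval. The definition and an integration by parts give
\begin{equation}\label{eq:Jid}
 J[gF]=-\av g,\qquad J[gV']=\av{g_u}.
\end{equation}

Factor $\phi^2F=\Pi R$, where $\Pi=(\phi-\phi_1)(\phi_2-\phi)$. Then $R$ is the second divided difference of $-\phi^2F$ at $\phi_1,\phi_2,\phi$. Since $(-\phi^2F)_{\phi\phi}=4\ln\phi+\text{const}$, the function $R$ is strictly increasing and strictly concave on $(0,\infty)$. It is positive on $[\phi_1,\phi_2]$, and $R(0)=q/(\phi_1\phi_2)$.

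Put $f=g\phi^2R^{-3/2}$, let $f_{\rm ch}$ be its linear interpolant at $\phi_1,\phi_2$, and let $\rho=(\phi_2-\phi_1)/2$. The contour integral of a linear function against $\Pi^{-3/2}\rmd\phi$ vanishes, and $(\Pi^{1/2})''=-\rho^2\Pi^{-3/2}$. Hence
\begin{equation}\label{eq:convex}
 J[g]=\frac2L\int_{\phi_1}^{\phi_2}\frac{f_{\rm ch}-f}{\Pi^{3/2}}\,\rmd\phi
 =\frac{2}{L\rho^2}\int_{\phi_1}^{\phi_2}f''\,\Pi^{1/2}\,\rmd\phi .
\end{equation}

\begin{lemma}\label{lem:signs}
For every periodic wave, $J_0\ge0$, $J_2>0$, $J_3>0$, and $J[(\phi-\eta)^4/\phi^3]>0$ for all real $\eta$. In particular, $J_{-1}>0$.
\end{lemma}

\begin{proof}
The functions $R^{-3/2}$ and $\phi^{-1}R^{-3/2}$ are strictly log-convex, so $J_2,J_3>0$ by \eqref{eq:convex}. For the quartic, $f=(\phi-\eta)^4/n^3$ with $n=\phi^{1/3}R^{1/2}$. The function $n$ is concave, so
\begin{equation}\label{eq:fpp}
 f''=\frac{12(\phi-\eta)^2\big(n+(\eta-\phi)n'\big)^2}{n^5}-\frac{3(\phi-\eta)^4n''}{n^4}\ge0 .
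\end{equation}
Since $n''<0$, the inequality is strict for $\phi\ne\eta$.

Finally, $J_0=2L_E/L$. Schaaf's theorem \cite{Schaaf} states that the period of $u''+g(u)=0$ about a nondegenerate center increases with the energy if two conditions hold: $5g''^2>3g'g'''$ wherever $g'>0$, and $gg''<0$ wherever $g'=0$. For $g=V'$,
\[
 5g''^2-3g'g'''=w^2\big(2+10qw+32q^2w^2\big)>0 .
\]
If $g'=0$, then $w=-1/(2q)>2$, so $g=1-w/2<0$ and $g''=w>0$.
\end{proof}

\section{Whitham equations}\label{sec:whitham}

Averaging \eqref{eq:laws} and adding conservation of waves gives the system of \cite{MH} in the form
\[
 \Big(\frac1L\Big)_t+\Big(\frac cL\Big)_z=0,\qquad
 \Big(\frac ML\Big)_t+\Big(\frac{cM}L+q\Big)_z=0,\qquad
 \Big(\frac QL\Big)_t+\Big(\frac{cQ}L-E\Big)_z=0 .
\]
A variation $\rr=(r_0,r_1,r_2)=(\rmd E,\rmd c,-\rmd q)$ is therefore an eigenvector with velocity $\lambda$ exactly when
\begin{equation}\label{eq:char}
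 (c-\lambda)\,(\rmd Q,\rmd L,\rmd M)=L\,\rr .
\end{equation}
Associate with $\rr$ the polynomial $r(w)=r_0-2r_1w+r_2w^2=\rmd F$. Differentiation under the contour integral gives
\[
 \frac2L\,\rmd\!\oint g\,\rmd\xi=J[gr]+r_1\av g,\qquad \frac2L\,\rmd(LK)=\av r-r_1K .
\]
Thus $\frac2L(\rmd Q,\rmd L,\rmd M)^T=\Acal\rr$, where
\begin{equation}\label{eq:matrix}
 \Acal=\begin{bmatrix}
 1+J_1&-K-\av w-2J_2&D\\
 J_0&1-2J_1&J_2\\
 J_{-1}&\phib-2J_0&J_1
 \end{bmatrix},\qquad D=J_3+\av{w^2}>0 .
\end{equation}
The eigenvalues $m$ of $\Acal$ give the velocities $\lambda=c(1-2/m)$. Note that $\operatorname{tr}\Acal=2$.

Let $G(\lv,\rr)=l_0r_2-2l_1r_1+l_2r_0$, and let $l(w)$ be the polynomial associated with $\lv$. By \eqref{eq:matrix} and \eqref{eq:Jid},
\begin{equation}\label{eq:form}
 G(\lv,\Acal\rr)=J[\phi lr]+r_1\av{\phi l}+l_2\big(\av r-r_1K\big)=J\big[(\phi l-l_2F)(r-r_1F)\big].
\end{equation}
The last expression is used in Appendix \ref{app:det} to prove the following.

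\begin{lemma}\label{lem:det}
For every periodic wave, $\det\Acal<0$.
\end{lemma}

In particular, $(L,M,Q)$ are local coordinates on the wave family, and all characteristic velocities are finite.

\subsection{A criterion for hyperbolicity}

For $\eta>0$ let $\vv_\eta=(1,\eta,\eta^2)$, whose polynomial is $(1-\eta w)^2$. By \eqref{eq:form},
\begin{equation}\label{eq:Psi}
 \Psi(\eta):=\eta^{-3}G(\vv_\eta,\Acal\vv_\eta)=T_1+T_2-K,
\end{equation}
where
\[
 T_1=\eta^{-3}J\big[(\phi-\eta)^4/\phi^3\big]>0,\qquad T_2=\big\langle(w-1/\eta)^2(\phi+\eta)\big\rangle>0 .
\]

\begin{lemma}\label{lem:cone}
If $\Psi(\eta)>0$ for all $\eta>0$, then $\lambda_1<\lambda_2<c<\lambda_3$.
\end{lemma}

\begin{proof}
Consider the closed, convex, pointed cone
\[
 \Kcal=\{\rr:\ r_0\ge0,\ r_2\ge0,\ 0\le r_1\le\sqrt{r_0r_2}\,\}.
\]
Its boundary consists of the rays through the $\vv_\eta$ and the face $r_1=0$. We check that $\Acal\rr$ does not point out of $\Kcal$ at any boundary point.
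\begin{itemize}
\item At $\vv_\eta$ the supporting functional is $G(\vv_\eta,\cdot)$. It is positive on $\Acal\vv_\eta$ by hypothesis.
\item On the face, $(\Acal\rr)_1=J_0r_0+J_2r_2\ge0$, with strict inequality if $r_2>0$.
\item At the edges $(1,0,0)$ and $(0,0,1)$, the additional supporting functionals are $r_2$ and $r_0$. Their values on $\Acal\rr$ are $J_{-1}>0$ and $D>0$.
\end{itemize}
By the Perron--Frobenius theory of such cross-positive matrices \cite{SV}, $e^{t\Acal}\Kcal\subset\Kcal$ for $t\ge0$, and $\Acal$ has an eigenvector $\rr_*\in\Kcal$. Call its eigenvalue $m_*$.

At each nonzero boundary point, one of the inequalities above is strict. So no eigenvector lies on $\partial\Kcal$, and $\rr_*$ is interior. Every vector lies between two multiples of $\rr_*$ in the order defined by $\Kcal$, hence $e^{t(\Acal-m_*)}$ is bounded for $t\ge0$. Therefore $m_*$ is semisimple and no eigenvalue has larger real part. A two-dimensional eigenspace would meet $\partial\Kcal\setminus\{0\}$, so $m_*$ is simple.

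Since the trace is $2$, we have $m_*>0$. By Lemma \ref{lem:det} the other two eigenvalues have a negative product, so they are real and of opposite signs. Thus $m_3<0<m_1<m_2=m_*$, which is the claim.
\end{proof}

\subsection{Subcritical wavenumber regime}

\begin{proof}[Proof of Theorem \ref{thm:main}]
First let $q\le0$. Covariances refer to the average $\av\cdot$. Since $\av{V'}=0$,
\[
 K=\av{uV'}=\Cov(\ln w,w)+q\Cov(\ln w,w^2)\le\Cov(\ln w,w).
\]
Put $y=\eta w$. We use $4\Cov(X,Y)\le\av{(X+Y)^2}$ and $|\ln y|\le|y-1|/\sqrt y$ to obtain
\begin{equation}\label{eq:qneg}
 K\le\frac1{4\eta}\big\langle(y-1+\ln y)^2\big\rangle\le\frac1{2\eta}\big\langle(y-1)^2(1+y^{-1})\big\rangle=\frac{T_2}2 .
\end{equation}
Hence $\Psi>T_2/2>0$, and Lemma \ref{lem:cone} applies.

Now let $q>0$ and $\kt^2\le3$. Define
\begin{equation}\label{eq:defs}
 \gamma=\sqrt{\phi_1\phi_2},\qquad \eps=\tfrac12\ln\frac{\phi_2}{\phi_1},\qquad B=\sinh^2\frac\eps2,\qquad \Sigma=\gamma R(\gamma),\qquad \Theta=\frac{2\pi}{L\sqrt{\gamma\Sigma}} .
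\end{equation}
Appendix \ref{app:est} shows that $\Sigma>1$ and
\begin{gather}
 \Sigma\,(1+7B/6)\le\kt^2\le3,\label{eq:est1}\\
 K\le2\Theta\Sigma B,\label{eq:est2}\\
 T_1T_2^2\ge\frac{96\,\Theta^3B^3}{\Sigma\,p(B)},\qquad p(B)=\Big(1+\frac B2\Big)^2\Big(1+\frac{3B}4\Big)^2\Big(1+\frac{5B}3\Big),\label{eq:est3}
\end{gather}
for every $\eta>0$. By the inequality of arithmetic and geometric means, $(T_1+T_2)^3\ge\frac{27}4T_1T_2^2$. Therefore
\[
 \Big(\frac{T_1+T_2}K\Big)^3\ge\frac{81}{\Sigma^4p(B)}\ge\frac{(1+7B/6)^4}{p(B)} .
\]
By \eqref{eq:est1}, $B<12/7$. In this range,
\[
 (1+7B/6)^4-p(B)=\frac B2+\frac{27}{16}B^2+\frac{337}{216}B^3+\frac{775}{5184}B^4-\frac{15}{64}B^5>0,
\]
because the cubic term alone exceeds the quintic one. So $\Psi>0$, and Lemma \ref{lem:cone} applies again.
\end{proof}

\subsection{Large amplitude and large wavenumber regimes}

\begin{proof}[Proof of Theorem \ref{thm:height}]
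\emph{Step 1: waves with $q\le0$.} These satisfy (i) by Theorem \ref{thm:main}. We show that they do not occur in (ii).

Let $u_2=\ln\phi_2$ be large. On $[0,u_2]$ we have $1-e^{-u}\le V'\le1$, so $F=2(u_2-u)(1+O(1/u_2))$. Since $\phi_1<1$, it follows that
\[
 L\ge2\sqrt{2u_2},\qquad M\le L+(1+o(1))\sqrt{2\pi}\,\phi_2 .
\]
Consequently,
\begin{equation}\label{eq:qnegamp}
 \at\ge(2-o(1))\sqrt{(\ln\phi_2)/\pi}\qquad\text{as }\phib\to\infty,\quad q\le0 .
\end{equation}
The period increases with $E$, so $L\ge2\pi V''(\ln\phi_+)^{-1/2}\ge2\pi$. Thus $\phi_2>\phib\ge\kt^2$, and $\at\ge(\sqrt2-o(1))\,a_*(\kt)$ as $\kt\to\infty$.

\emph{Step 2: $q>0$ and bounded energy.} Put $w_+=1/\phi_+\in(0,1)$ and $x=\ln(\phi/\phi_+)$. Then
\[
 \tfrac12x'^2+U(x)=h,\qquad U=x+w_+(e^{-x}-1)+\tfrac12(1-w_+)(e^{-2x}-1).
\]
This oscillator remains regular at $w_+=0$. We have $J_j=w_+^jJ[e^{-jx}]$, and likewise for the averages. Conjugating \eqref{eq:matrix} by $\operatorname{diag}(1,1,w_+)$ therefore gives a matrix that is analytic in $(w_+,h)$, up to and including $w_+=0$ and $h=0$.

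At $w_+=0$ its third column vanishes and its eigenvalues are $0$ and $1\pm i\sqrt{J_0K}$. There $J_0=J[e^{-2x}]$, by $J[U']=0$. This is positive, also at $h=0$, by the convexity argument of Lemma \ref{lem:signs}. Moreover, $K/h\to1$ as $h\to0$.

The discriminant $\Delta$ of the characteristic polynomial vanishes at $h=0$, where the group velocity is double. So $\Delta/h$ is continuous, and at $w_+=0$ it equals $-4J_0(K/h)(1+J_0K)^2<0$. Hence, on any bounded range of $h$, the equations are elliptic for small $w_+$.

On such a range $\at$ is bounded and $\kt^2$ is comparable to $\phi_+$. So these waves satisfy (ii) if $k_\varrho$ is large, and do not occur in (i) if $a_\varrho$ is large.

\emph{Step 3: $q>0$ and $h\to\infty$.} All estimates below are uniform in $w_+$. Let $x_1<0<x_2$ be the turning points, so that $x_1=O(\ln h)$ and $x_2=h+O(1)$. By convexity of $U$, the time spent in $x<0$ is $O(h^{-1/2}\ln h)$. On $[0,x_2]$ we have $1-e^{-x}\le U'\le1$, so $F=2(x_2-x)(1+O(1/h))$. Integration gives
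\[
 L\sim2\sqrt{2h},\qquad K\sim\tfrac23h,\qquad M\sim\sqrt{2\pi}\,\phi_2 .
\]
In particular,
\begin{equation}\label{eq:bigh}
 \phib\asymp\phi_+e^hh^{-1/2},\qquad \at\sim2\sqrt{h/\pi},\qquad 2\ln\kt=\ln\phi_++h+O(\ln h).
\end{equation}
Apply \eqref{eq:Jid} to $F=2(h-U)$ and to $U=(U/U')U'$. This gives
\[
 hJ_0=\tfrac12-\av{UU''/U'^2}.
\]
The function being averaged is uniformly bounded and tends to zero as $x\to+\infty$. Hence $J_0\sim1/(2h)$ and $J_0K\to1/3$.

Next take $g=1$, $w$, $\phi$ and $1/(\phi-\phi_-)$ in the second identity of \eqref{eq:Jid}. Using $\av w+q\av{w^2}=1$, we find
\begin{gather*}
 J_1=J_0-qJ_2,\qquad qD+(1+q)J_2=1+J_0,\qquad J_{-1}=\phib+J_0+qJ_1,\\
 J_1=\phi_+J_2-\big\langle\phi/(\phi-\phi_-)^2\big\rangle .
\end{gather*}
Recall that $q=\phi_+^2-\phi_+$ and $\phi_-=1-\phi_+<0$. The last average is at most $1/(4|\phi_-|)$. Also, $1\le\av{w^2}^{1/2}+q\av{w^2}$ implies $\av{w^2}\ge\phi_+^{-2}$. Together these give
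\[
 J_2\lesssim\phi_+^{-2}\le D,\qquad |J_1|\lesssim\phi_+^{-1},\qquad J_{-1}\lesssim\phib,\qquad D\lesssim\phi_+^{-2}\ \text{ if }\phi_+\ge2 .
\]
The characteristic polynomial of \eqref{eq:matrix} is $P(m)=m(m-1)^2+\beta m-\det\Acal$, where
\[
 \beta=J_0\big(K+\av w+4J_2-D\big)+J_1J_2-4J_1^2-\phib\,(D+J_2).
\]

If $\phi_+\ge e^h$, then $\beta=\frac13+o(1)$, so $P>0$ on $[0,\infty)$. The roots sum to $2$, so they cannot all be real.

If $\phi_+\le e^hh^{-5}$, then $\phib D\gtrsim h^{9/2}$ and $\beta\le-\phib D/2$. Expansion along the last row gives $|\det\Acal|\lesssim1+h\phib D$. Hence $P(h^2)<0<P(0)$, and $P$ has three distinct real roots.

By \eqref{eq:bigh}, for some constant $C_0$ the equations are therefore elliptic if $\ln\kt\ge h+C_0\ln h$, and strictly hyperbolic if $\ln\kt\le h-C_0\ln h$. Since $\at\sim2\sqrt{h/\pi}$, both claims follow.
\end{proof}

\subsection{Small wavenumber regime}

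\begin{proof}[Proof of Theorem \ref{thm:gn}]
Let $\kt\to0$ with $\at\in I$. We first show that the waves approach a compact family of solitary waves. By \eqref{eq:kbound} below, $q\le0$. Since $\phi_2\le(1+\at)\phib$, estimate \eqref{eq:qnegamp} shows that $\phi_2$ is bounded. The same inequality bounds $\phib$ from below, so $L\to\infty$. If $q\to-1/4$, then $\at\to0$. If $q\to0$ with $\phi_2$ bounded, then $L$ stays bounded. So $q$ remains in a compact subset of $(-\frac14,0)$, and $E$ approaches its separatrix value.

For $c$ near $1$, use the saddle $\phi_-$, the speed $c$ and $\tau=\ln\delta$ as coordinates, where
\[
 q=\phi_-^2-c\phi_-,\qquad E=2\ln\phi_-+c/\phi_-+1-\delta .
\]
Put $s=c-2\phi_->0$ and $\omega=\sqrt{s/(c\phi_-)}$. By the Morse lemma at the saddle, each period integral has the form $\oint g\,\rmd\xi=\alpha_1\ln\delta+\alpha_2$. Here $\alpha_1,\alpha_2$ are analytic in $(\phi_-,c,\delta)$, and $\alpha_1=-g(\phi_-)/\omega$ at $\delta=0$. Thus $L=-\tau/\omega+O(1)$, while
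\[
 M_s=M-\phi_-L,\qquad Q_s=Q-L/\phi_-
\]
have finite limits with remainders $O(\delta L)$. With $\kappa=L/(c-\lambda)$, the system \eqref{eq:char} is equivalent to
\begin{equation}\label{eq:sol}
 \rmd L=\kappa\,\rmd c,\qquad (L-\kappa s)\,\rmd\phi_-+\rmd M_s=0,\qquad \rmd M_s+\phi_-^2\,\rmd Q_s+\kappa\phi_-^2\delta\,\rmd\tau=0 .
\end{equation}

Let $\Ncal$ be the limit of $\partial_c(M_s+\phi_-^2Q_s)$ as $\delta\to0$. The variation $\partial_c$ in these coordinates is $\rr=\vv_{\phi_-}/\phi_-$. By \eqref{eq:Psi} and \eqref{eq:qneg}, at $c=1$,
\[
 \Ncal=\lim\tfrac12L\phi_-^2\Psi(\phi_-)\ge\lim\tfrac14L\phi_-^2T_2(\phi_-)>0 .
\]
The last limit is the integral of a positive function over the solitary wave.

We now rescale \eqref{eq:sol} in two ways.
\begin{itemize}
\item Set $\kappa=\delta^{-1/2}\chi$, use the unknowns $(\rmd\phi_-,\rmd c,\delta^{1/2}\rmd\tau)$, and multiply the first two equations by $\delta^{1/2}$.
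\item Set $\kappa=L\chi$, use the unknowns $(\rmd\phi_-,\rmd c,\rmd\tau/L)$, and divide the first two equations by $L$.
\end{itemize}
The coefficient matrices converge, respectively, to
\[
 \begin{bmatrix}0&-\chi&-1/\omega\\-\chi s&0&0\\ *&\Ncal&\chi\phi_-^2\end{bmatrix},\qquad
 \begin{bmatrix}*&*-\chi&-1/\omega\\1-\chi s&0&0\\ *&\Ncal&0\end{bmatrix},
\]
where $*$ denotes a smooth function of $(\phi_-,c)$. By the form of the period integrals, the errors tend to zero together with their derivatives under $\partial_{\phi_-}$, $\partial_c$ and $L\partial_\tau$. By the implicit function theorem, simple roots $\chi$ of the determinants persist, with errors of the same kind.

The second determinant has the simple root $\chi=1/s$, and its null vector has $\rmd\phi_-\ne0$. Hence $\lambda_1=2\phi_-+o(1)$, and $\rmd\lambda_1=(2+o(1))\,\rmd\phi_-\ne0$ along the eigenvector.

The first determinant has the simple roots $\chi=\pm\phi_-^{-1}\sqrt{\Ncal/\omega}$. The eigenvectors are given by $\rmd c=1$, $\rmd\phi_-=o(1)$ and $\rmd\tau=-\omega\kappa(1+o(1))$. Since $\lambda=c-L/\kappa$ and $\rmd L=\kappa\,\rmd c$,
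\[
 \rmd\lambda=\frac L\kappa\,\rmd\ln|\kappa|=\frac{\omega L}2\,(1+o(1))\ne0 .
\]
So all three fields are genuinely nonlinear.

Finally, $\lambda_3-\lambda_2\asymp L\delta^{1/2}\asymp Le^{-\omega L/2}$. Since $\phib=\phi_-+O(1/L)$, we have $\omega L/2=\pi\kt^{-1}\sqrt{1-2\phib/c}+O(1)$.
\end{proof}

\section{Discussion/Conclusion}\label{sec:discussion}

The critical wavenumber of weakly nonlinear theory bounds the entire elliptic region: no finite amplitude makes the Whitham equations of a wave with $\kt\le\sqrt3$ elliptic. Above $\sqrt3$, increasing the amplitude always restores hyperbolicity. The amplitude required is unbounded, but it grows only like $\sqrt{\ln\kt}$.

Theorems \ref{thm:main} and \ref{thm:gn} answer the small wavenumber question of \cite{MH}. Strict hyperbolicity is never lost there, and genuine nonlinearity holds near the soliton limit at every fixed amplitude. The exponentially small gap in Theorem \ref{thm:gn} supports the suspicion in \cite{MH} that the computed sign changes reflect the proximity of two velocities. Loss of either property in the soliton limit therefore cannot explain the errors of DSW fitting for large jumps reported in \cite{LH}.

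Several questions remain. The constants in Theorems \ref{thm:height} and \ref{thm:gn} are not explicit, and the boundary of the elliptic region has not been shown to be a single curve. Linear degeneracy at intermediate wavenumbers is not excluded; it was found in the first field in \cite{MH}. The hyperbolicity results concern the modulation equations only, and no claim is made about the full spectrum of the linearization of \eqref{eq:conduit}.

\appendix

\section{The determinant of the modulation matrix}\label{app:det}

\begin{proof}[Proof of Lemma \ref{lem:det}]
By \eqref{eq:form}, $\Acal$ is invertible exactly when the pairing $J[fg]$ is nondegenerate on
\[
 \operatorname{span}\{1,\phi,w-F\}\times\operatorname{span}\{1,u,w^2\}.
\]
In the first space we use the basis
\[
 f_0=\Pi/\phi+\phi_1\phi_2F,\qquad f_1=\phi_2-\phi,\qquad f_2=\phi-\phi_1 .
\]
In the second, let $g_0$ be the chord of $w^2=e^{-2u}$ over $[\ln\phi_1,\ln\phi_2]$ minus $w^2$, and let
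\[
 g_1=(\phi_2w)^2-1-2\ln(\phi_2w),\qquad g_2=(\phi_1w)^2-1-2\ln(\phi_1w).
\]
All six functions are positive on $(\phi_1,\phi_2)$. The functions $f_0,g_0$ vanish at both ends, $f_1,g_1$ at $\phi_2$, and $f_2,g_2$ at $\phi_1$.

Let $\nu=\av{f_0g_0/F}$, and let $\mathbb E$ be the average weighted by $f_0g_0/(\nu F)$. Put $c_i=\mathbb E(f_i/f_0)>0$ and $d_j=\mathbb E(g_j/g_0)>0$. By \eqref{eq:Jid},
\[
 J[f_0g_0]=-\nu,\qquad J[f_ig_0]=-\nu c_i,\qquad J[f_0g_j]=-\nu d_j .
\]
The Schur complement of the entry $J[f_0g_0]$ is therefore
\[
 S_{ij}=J[f_ig_j]+\nu c_id_j,\qquad i,j\in\{1,2\}.
\]

\emph{Diagonal entries.} The function $\phi^2g_1$ has derivative $-4\phi\ln(\phi_2/\phi)\le0$, so $\phi^2g_1R^{-3/2}$ decreases. The function $\phi^2g_2$ has a double zero at $\phi_1$ and third derivative $4/\phi>0$, so $\phi^2g_2/f_2^2$ increases. Also $f_2/R$ increases, by concavity of $R$. Hence $\phi^2g_2R^{-3/2}$ increases. In both cases $f_ig_i\phi^2R^{-3/2}$ lies below its chord. By \eqref{eq:convex}, $J[f_ig_i]\ge0$, so $S_{ii}\ge\nu c_id_i$.

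\emph{Off-diagonal entries.} For $i\ne j$ the product $f_ig_j$ vanishes at both ends, so
\[
 J[f_ig_j]=-\nu\,\mathbb E\big(f_ig_j/(f_0g_0)\big)<0 .
\]
Thus $S_{ij}<\nu c_id_j$. Moreover, $S_{21}$ is $-\nu$ times the $\mathbb E$-covariance of $f_2/f_0$ and $g_1/g_0$. We show that these two ratios are monotone in opposite directions.

A nonzero element of $\operatorname{span}\{1,u,w^2\}$ has at most two zeros. So $g_1/g_0$ is injective on $(\phi_1,\phi_2)$, and it decreases from $+\infty$ to $0$.

Next, $f_0''=2\phi_1\phi_2\phi^{-4}(\phi^2-3\phi-3q)$. This is negative at $\phi_1$, where $\phi^2-\phi-q<0$, and it changes sign at most once afterwards. On the concave part, $f_0/f_2$ decreases. On the convex part, $f_0$ itself decreases to zero. So $f_2/f_0$ increases.

It follows that $S_{21}\ge0$, and then
\[
 S_{12}S_{21}<\nu^2c_1c_2d_1d_2\le S_{11}S_{22}.
\]
Hence $\det\Acal\ne0$ on the connected family of waves.

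To find the sign, take $q=0$ and let the amplitude tend to zero. At $\phi=1$ we then have $R=1$, $R'=2/3$ and $R''=-1/3$. Formula \eqref{eq:convex} gives $J_j=\frac1{12}+\frac12j(j-1)$, so
\[
 \Acal=\frac1{12}\begin{bmatrix}13&-38&49\\1&10&13\\13&10&1\end{bmatrix},\qquad \det\Acal=-8 .\qedhere
\]
\end{proof}

\section{Estimates for waves with positive flux}\label{app:est}

Here $q>0$, and we prove \eqref{eq:est1}--\eqref{eq:est3} for $\kt^2\le3$. With the notation \eqref{eq:defs}, write
\[
 \phi=\gamma e^x\quad(|x|\le\eps),\qquad y=\sinh\frac x2,\qquad C=\cosh\frac x2=\sqrt{1+y^2},\qquad S(x)=\frac{\sinh x}x .
\]
Subscripts $\mathrm e$ and $\mathrm o$ denote even and odd parts in $x$. Put $\hat R(x)=R(\gamma e^x)/R(\gamma)$ and $\Lambda=e^{-x}\hat R$. Since $\Pi=4\gamma^2e^x(B-y^2)$,
\[
 F=(4\Sigma/\gamma)(B-y^2)\Lambda .
\]
On the other hand, \eqref{eq:profile} and $F(\pm\eps)=0$ give
\begin{align*}
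 F_{\rm e}&=\frac2\gamma(\cosh\eps-\cosh x)+\frac q{\gamma^2}(\cosh2\eps-\cosh2x),\\
 F_{\rm o}&=\frac2\gamma\big(\sinh x-xS(\eps)\big)+\frac q{\gamma^2}\big(\sinh2x-2xS(2\eps)\big).
\end{align*}
Comparing even parts,
\begin{equation}\label{eq:even}
 \Sigma=1+\frac{2q}\gamma(1+B)>1,\qquad \Lambda_{\rm e}=1+\Big(1-\frac1\Sigma\Big)\frac{y^2}{1+B}.
\end{equation}
Let $b=-\Lambda'(0)=-F'(0)/F(0)$. The two terms of $F_{\rm e}(0)$ are in the ratio $1:(\Sigma-1)$, and $0<S(x)-1\le\frac13(\cosh x-1)$ for $x\neq0$. Hence
\begin{equation}\label{eq:b}
 0<b\le\frac{2\Sigma-1}{3\Sigma}<\frac23 .
\end{equation}
Because $R$ is concave and increasing with $R(0)>0$, we have for all real $x$
\begin{equation}\label{eq:Rbounds}
 \min(1,e^x)\le\hat R(x)\le b+(1-b)e^x .
\end{equation}

\subsection{The wavenumber}

Write $F=(\eps^2-x^2)\Omega(x)$, so that $\Omega$ is a second divided difference of $-F$. Since $-F''=2w+4qw^2$, the function $\Omega$ is a positive mixture of decreasing exponentials. It is therefore decreasing and log-convex, and
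\[
 \Omega(x)\ge\Omega(0)e^{-bx},\qquad \Omega(0)=\Sigma S(\zeta)^2/\gamma,\qquad \zeta=\eps/2 .
\]
With $x=\eps\cos\theta$ we have $\rmd\xi=\Omega^{-1/2}\rmd\theta$. Let $I_0$ be the modified Bessel function. The lower bound on $\Omega$ gives $L\le2\pi\Omega(0)^{-1/2}I_0(b\zeta)$. Since $\Omega^{-1/2}$ and $e^x$ both increase, Chebyshev's integral inequality gives $\phib\ge\gamma I_0(2\zeta)$. Therefore
\begin{equation}\label{eq:kbound}
 \kt^2=\frac{4\pi^2\phib}{L^2}\ge\Sigma\,\frac{S(\zeta)^2I_0(2\zeta)}{I_0(b\zeta)^2}\ge\Sigma I_0(2\zeta)>1 .
\end{equation}
Here $I_0(2\zeta/3)\le S(\zeta)$ follows termwise from $(2j+1)\binom{2j}j\le9^j$. So far, no bound on $\kt$ has been used.

Now let $\kt^2\le3$ and $Z=\zeta^2$. Since $I_0(2\zeta)\ge1+Z+Z^2/4+Z^3/36$, we obtain $\Sigma<3$ and $Z<3/2$. Then $b\le5/9$ by \eqref{eq:b}, and
\[
 I_0(b\zeta)^{-2}\ge e^{-b^2Z/2}\ge1-0.155Z .
\]
Also, $S(\zeta)^2\ge1+Z/3+2Z^2/45$. The product of this polynomial with $1-Z/3+Z^2/15$ is $1+Z^3/135+2Z^4/675$, so $S(\zeta)^{-2}\le1-Z/3+Z^2/15$. Thus, for $Z\le3/2$,
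\begin{align*}
 \frac{I_0(2\zeta)}{I_0(b\zeta)^2}-S(\zeta)^{-2}-\frac{7Z}6
 &\ge\Big(1+Z+\frac{Z^2}4+\frac{Z^3}{36}\Big)(1-0.155Z)-1-\frac{5Z}6-\frac{Z^2}{15}\\
 &\ge0.011Z+Z^2\big(0.028-0.011Z-0.005Z^2\big)>0 .
\end{align*}
Multiplying by $S(\zeta)^2$ and using $B=ZS(\zeta)^2$ and \eqref{eq:kbound} proves \eqref{eq:est1}.

\subsection{The three terms of $\Psi$}

Substitute $y=\sqrt B\cos\vartheta$, and let $\{\cdot\}$ denote the mean in $\vartheta$. Then
\[
 \av g=\gamma\Theta\big\{g/(C\sqrt\Lambda)\big\}.
\]
Any integrand may be replaced by its even part in $x$. By \eqref{eq:even}, $(\sqrt\Lambda)_{\rm e}\le\sqrt{\Lambda_{\rm e}}\le C$, so
\[
 K=4\Theta\Sigma\big\{(B-y^2)\sqrt\Lambda/C\big\}\le2\Theta\Sigma B .
\]
This is \eqref{eq:est2}.

For the remaining two terms we use two elementary inequalities. The first is Cauchy--Schwarz for the pair of points $\pm x$. The second follows from the concavity of $\ln\cosh\sqrt{\cdot}$:
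\begin{equation}\label{eq:pair}
 (\psi^2/W)_{\rm e}\ge\psi_{\rm o}^2/W_{\rm e}\quad(W>0),\qquad \cosh(jx/2)\le C^{j^2}\quad(j\ge1).
\end{equation}
Write $\eta=\gamma e^\tau$. Let $\alpha=1/3$ if $\tau\le0$ and $\alpha=-1/6$ if $\tau>0$. By \eqref{eq:Rbounds}, $e^{-\tau/3}\hat R(\tau)\ge e^{2\alpha\tau}$.

\emph{The term $T_1$.} Since $q>0$, the function $n$ is positive and concave on all of $(0,\infty)$. Hence $n+(\eta-\phi)n'\ge n(\eta)>0$, and \eqref{eq:fpp} gives $f''\ge12\,n(\eta)^2(\phi-\eta)^2n^{-5}$. Insert this in \eqref{eq:convex} and use
\[
 \frac{\Pi^{1/2}\,|\rmd\phi|}{\rho^2}=\frac{e^{3x/2}\sin^2\vartheta\,\rmd\vartheta}{(1+B)\,C}.
\]
The result is
\[
 T_1\ge\frac{12\,\Theta e^{2\alpha\tau}}{\Sigma(1+B)}\Big\{\frac{(e^{-x}-e^{-\tau})^2\sin^2\vartheta}{C\,W}\Big\},\qquad W=e^{-11x/6}\hat R^{5/2}.
\]
By \eqref{eq:Rbounds}, $\hat R\le e^{x/2}C\big(1+(1-2b)\tanh\frac x2\big)$, so
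\[
 W\le C^{5/2}\exp\Big(-\frac{7x}{12}+\frac52(1-2b)\tanh\frac x2\Big).
\]
The exponent is odd in $x$. Since $1-2b\in[-\frac19,1]$, its modulus is at most $13|x|/18$. Therefore $W_{\rm e}\le C^{5/2}\cosh(13x/18)\le C^5$.

The odd part of $e^{-x}-e^{-\tau}$ has square $4y^2C^2$. By \eqref{eq:pair}, the mean above is at least $4\{y^2\sin^2\vartheta\,(1+y^2)^{-2}\}$. Apply Jensen's inequality, with $\{y^2\sin^2\vartheta\}=B/8$ and $\{y^4\sin^2\vartheta\}=B^2/16$:
\begin{equation}\label{eq:T1}
 T_1\ge\frac{6\,\Theta B\,e^{2\alpha\tau}}{\Sigma(1+B)(1+B/2)^2}.
\end{equation}

\emph{The term $T_2$.} From $\phi+\eta\ge2\sqrt{\phi\eta}$ we obtain
\[
 e^{\alpha\tau}T_2\ge8\Theta\Big\{\frac{\psi^2}{C\,W}\Big\},\qquad
 \psi=e^{(2\alpha-1)(x+\tau)/4}\sinh\frac{x-\tau}2,\qquad W=e^{\alpha x}\sqrt\Lambda .
\]
Let $\sigma_1=\frac14+\frac\alpha2$ and $\sigma_2=1-\sigma_1$. Both are positive, and
\[
 \psi_{\rm o}=\frac x2\Big(\sigma_1e^{-\sigma_2\tau}S(\sigma_1x)+\sigma_2e^{\sigma_1\tau}S(\sigma_2x)\Big).
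\]
The weighted inequality of arithmetic and geometric means removes $\tau$. The function $S$ is log-convex and increases with $|x|$, and $\sigma_1^2+\sigma_2^2\ge\frac12$. Hence
\[
 |\psi_{\rm o}|\ge\frac{|x|}2S(\sigma_1x)^{\sigma_1}S(\sigma_2x)^{\sigma_2}\ge\frac{|x|}2S\big((\sigma_1^2+\sigma_2^2)x\big)\ge|y| .
\]
By Cauchy--Schwarz, $|\alpha|\le\frac13$, \eqref{eq:even} and $\Sigma<3$,
\[
 W_{\rm e}^2\le\cosh(2\alpha x)\,\Lambda_{\rm e}\le C^2\,\frac{1+5B/3}{1+B}.
\]
Jensen's inequality, with $\{y^2\}=B/2$ and $\{y^4\}=3B^2/8$, gives $\{y^2/C^2\}\ge\frac B2(1+3B/4)^{-1}$. Therefore \eqref{eq:pair} yields
\begin{equation}\label{eq:T2}
 T_2\ge\frac{4\,\Theta B\,e^{-\alpha\tau}}{1+3B/4}\Big(\frac{1+B}{1+5B/3}\Big)^{1/2}.
\end{equation}
The dependence on $\tau$ cancels in the product of \eqref{eq:T1} and the square of \eqref{eq:T2}. This proves \eqref{eq:est3}.

\begin{thebibliography}{99}

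\bibitem{Whitham} G.~B. Whitham, \emph{Linear and Nonlinear Waves}, Wiley, New York, 1974.

\bibitem{Levermore} C.~D. Levermore, The hyperbolic nature of the zero dispersion KdV limit, \emph{Comm. Partial Differential Equations} 13 (1988), 495--514.

\bibitem{OC} P. Olson and U. Christensen, Solitary wave propagation in a fluid conduit within a viscous matrix, \emph{J. Geophys. Res.} 91 (1986), 6367--6374.

\bibitem{SSW} D.~R. Scott, D.~J. Stevenson and J.~A. Whitehead, Observations of solitary waves in a viscously deformable pipe, \emph{Nature} 319 (1986), 759--761.

\bibitem{DSW} M.~D. Maiden, N.~K. Lowman, D.~V. Anderson, M.~E. Schubert and M.~A. Hoefer, Observation of dispersive shock waves, solitons, and their interactions in viscous fluid conduits, \emph{Phys. Rev. Lett.} 116 (2016), 174501.

\bibitem{Mao} Y. Mao and M.~A. Hoefer, Experimental investigations of linear and nonlinear periodic travelling waves in a viscous fluid conduit, \emph{J. Fluid Mech.} 954 (2023), A14; arXiv:2202.05905.

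\bibitem{MH} M.~D. Maiden and M.~A. Hoefer, Modulations of viscous fluid conduit periodic waves, \emph{Proc. R. Soc. A} 472 (2016), 20160533; arXiv:1607.00460.

\bibitem{JP} M.~A. Johnson and W.~R. Perkins, Modulational instability of viscous fluid conduit periodic waves, \emph{SIAM J. Math. Anal.} 52 (2020), 277--305; arXiv:1904.06348.

\bibitem{SolHyd} M.~D. Maiden, D.~V. Anderson, N.~A. Franco, G.~A. El and M.~A. Hoefer, Solitonic dispersive hydrodynamics: theory and observation, \emph{Phys. Rev. Lett.} 120 (2018), 144101.

\bibitem{GNS} S. Gavrilyuk, B. Nkonga and K.-M. Shyue, The conduit equation: hyperbolic approximation and generalized Riemann problem, \emph{J. Comput. Phys.} 514 (2024), 113232.

\bibitem{BMR} S. Benzoni-Gavage, C. Mietka and L.~M. Rodrigues, Modulated equations of Hamiltonian PDEs and dispersive shocks, \emph{Nonlinearity} 34 (2021), 578--641; arXiv:1911.10067.

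\bibitem{TGS} S. Tkachenko, S. Gavrilyuk and K.-M. Shyue, Hyperbolicity of the modulation equations for the Serre--Green--Naghdi model, \emph{Water Waves} 2 (2020), 299--326; arXiv:1904.07276.

\bibitem{Schaaf} R. Schaaf, A class of Hamiltonian systems with increasing periods, \emph{J. Reine Angew. Math.} 363 (1985), 96--109.

\bibitem{SV} H. Schneider and M. Vidyasagar, Cross-positive matrices, \emph{SIAM J. Numer. Anal.} 7 (1970), 508--519.

\bibitem{LH} N.~K. Lowman and M.~A. Hoefer, Dispersive shock waves in viscously deformable media, \emph{J. Fluid Mech.} 718 (2013), 524--557.

\end{thebibliography}

\end{document}
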